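# Infinitely many coexisting attractors in a coupled delayed-action model of the El Niño Southern Oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two coupled delayed action oscillators describing the sea surface temperature anomalies of two Pacific sub-regions, with feedback strengths $\alpha_i$ and delays $\delta_i$. Simulations of this model have shown a handful of coexisting attractors. We prove that the number of attractors has a sharp threshold. If $\alpha_1\delta_1\le1$ and $\alpha_2\delta_2\le1$, every solution tends to a steady state and there are at most four attractors, whatever the coupling. If the bound 1 is raised by any amount, there are parameter values at which infinitely many stable periodic orbits coexist, together with irregular oscillations. Infinite coexistence occurs for every prescribed ratio of the two delays. At these parameter values the plane of constant initial anomalies contains Cantor sets whose points all lie on the boundaries of infinitely many basins at once.

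## I. Introduction

The El Niño Southern Oscillation (ENSO) is an irregular alternation of warm and cold episodes in the equatorial Pacific. Low order models attribute it to a fast positive ocean–atmosphere feedback that competes with a negative feedback carried by slow oceanic waves. The simplest such model is the delayed action oscillator $\dot T=T-T^3-\alpha T(t-\delta)$ of Suarez and Schopf [1]. Its version for two sub-regions [2–4] is

$$
\begin{aligned}
\dot T_1&=T_1-T_1^3-\alpha_1T_1(t-\delta_1)+\gamma T_2,\\
\dot T_2&=T_2-T_2^3-\alpha_2T_2(t-\delta_2)+\gamma T_1,
\end{aligned}\tag{1}
$$

with $0<\alpha_i<1$, $\delta_i>0$ and inter-region coupling $\gamma\ge0$. By an *attractor* we mean an asymptotically stable steady state or periodic orbit.

Meena, Surovyatkina and Sinha [4], continuing [3], simulated (1) at selected parameter values. They found a few coexisting steady and oscillatory states, and basin boundaries that become intricate at long delay. They proposed forecasting criteria based on intervals of initial anomalies.

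More is known for a single region. That equation obeys a Poincaré–Bendixson theorem [5] and has a symmetric Takens–Bogdanov point at $\alpha=\delta=1$ [6]. Anikushin and Romanov studied its homoclinic loops and hidden cycles, observed chaos numerically under periodic forcing [7], and obtained conditions for global stability [8]. Infinitely many stable cycles are known in some other delay equations, such as the delayed Duffing oscillator, where their amplitudes are unbounded [9]. We know of no rigorous result on how many attractors (1) can have, or on the complexity of their basins.

Our main conclusion is

$$
\sup\Big\{\text{number of attractors of (1)}:\ \max_i\alpha_i\delta_i\le c\Big\}=
\begin{cases}4,&0<c\le1,\\ \infty,&c>1,\end{cases}\tag{2}
$$

and the supremum is attained in both cases. Section II proves the first line and Section III the second. Section IV treats the basins and Section V robustness.

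The mechanism is a homoclinic loop to a saddle-focus. Shilnikov showed that such loops produce chaos [10], and they have been used to prove chaos in coupled ordinary differential equations [11]. Ovsyannikov and Shilnikov proved that, under a condition on the eigenvalues, systems with infinitely many stable cycles are dense among all systems with such a loop [12]. The idea of creating two-round cycles by varying the saddle index is theirs. What we add is that (1) has such a loop, that the loop is nondegenerate, that the model's own parameters produce the cycles, and that the basins have common boundary points.

## II. Dynamics of coupled sub-regions with short delays

The steady states of (1) are the critical points of

$$
V(T)=\sum_{i=1}^2\Big(\tfrac14T_i^4-\tfrac12(1-\alpha_i)T_i^2\Big)-\gamma T_1T_2 .
$$

There are nine for $\gamma=0$. For $\gamma>0$ there are at most nine, since eliminating $T_2$ gives a polynomial of degree nine.

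**Theorem 1.** *Let $\alpha_i\delta_i\le1$ for $i=1,2$. Then every solution converges to a steady state. The attractors are exactly the local minima of $V$, and there are at most four. If $\alpha_1=\alpha_2=\alpha$, there are four for $\gamma<(1-\alpha)/2$ and two for $\gamma>(1-\alpha)/2$.*

*Proof.* We use a functional of the classical Levin–Nohel type [13]. For $t\ge\max\delta_i$, equation (1) reads $\dot T_i=-\partial_iV+\alpha_i\int_{t-\delta_i}^t\dot T_i\,ds$. Put

$$
E=V(T(t))+\sum_i\frac{\alpha_i}{2}\int_{t-\delta_i}^t(s-t+\delta_i)\,\dot T_i(s)^2\,ds .
$$

Differentiation gives

$$
\dot E=-\sum_i\Big[(1-\alpha_i\delta_i)\dot T_i(t)^2+\frac{\alpha_i}{2}\int_{t-\delta_i}^t\big(\dot T_i(t)-\dot T_i(s)\big)^2ds\Big]\le0 .
$$

Since $V\le E$ and $V$ is coercive, $T,\dot T,\ddot T$ are bounded for large $t$. Along any solution in the $\omega$-limit set, $E$ is constant. Each $\dot T_i$ is then constant, and hence zero by boundedness. The $\omega$-limit set is connected, so it is a single steady state.

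A local minimum of $V$ is strict, because critical points are isolated. The inequality $V\le E$ traps nearby solutions, so it is an attractor. Any other steady state has arbitrarily close constant histories with smaller $V$. For these, $E$ is nonincreasing from $t=0$, where it equals $V$, so they cannot converge to that state.

Local minima lie where the Hessian of $V$ is positive semidefinite, that is, where $H_i=3T_i^2-1+\alpha_i\ge0$ and $H_1H_2\ge\gamma^2$. This set misses the axes. Its part in each quadrant is convex, because $\log H_i$ is concave on each half-line where $H_i>0$. The function $V$ is convex on that part, so each quadrant contains at most one strict local minimum.

If $\alpha_1=\alpha_2$, symmetry therefore places the minima on the lines $T_1=\pm T_2$. The states $\pm\sqrt{1-\alpha+\gamma}\,(1,1)$ are always minima. At $\pm\sqrt{1-\alpha-\gamma}\,(1,-1)$ the least Hessian eigenvalue is $2(1-\alpha)-4\gamma$. ∎

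For $\alpha=0.75$ and $\delta=1$, four states were observed in [4] at $\gamma=0.1$, and two at $\gamma\ge0.2$. The transition is exactly at $\gamma=1/8$.

For one region, the area-contraction method of [7,8] requires $\lambda_1+\lambda_2<0$, where $\lambda_1>0>\lambda_2$ are the real roots of $\lambda=1-\alpha e^{-\lambda\delta}$. Theorem 1 covers that whole region. Indeed, subtracting the two root equations and using convexity gives $\alpha\delta<e^{\delta(\lambda_1+\lambda_2)/2}$.

## III. Dynamics of coupled non-identical sub-regions

Fix the ratio $r=\delta_2/\delta_1$, labelling the regions so that $r\ge1$. Write $\delta=\delta_1$. Choose $\theta\in[0,\pi)$ and $\alpha_*\in(\frac12,1]$ with

$$
r=\frac{\theta(3-\cos\theta)}{2\sin\theta},\qquad \alpha_*=\frac{2}{3-\cos\theta}.
$$

For $r=1$ this means $\theta=0$ and $\alpha_*=1$.

**Theorem 2.** *For every $\alpha_1<1$ close enough to 1, and every $\gamma>0$ small enough (depending on $\alpha_1$), there is a smooth arc $I$ in the $(\alpha_2,\delta)$ plane with $0<\alpha_2<1$. The arcs tend to $(\alpha_*,1)$ as $\alpha_1\to1$, and they have the following properties.*

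*(a) For a residual, hence dense, subset $I_\infty\subset I$, system (1) has infinitely many asymptotically stable periodic orbits.*

*(b) At every point of $I$ there are a homoclinic loop and two disjoint intervals of durations such that every infinite sequence of these two intervals is realised by the successive circuit times of a solution near the loop.*

Taking $r=1$ gives the second line of (2).

### A. Reduction to four dimensions

Measuring time in units of $\delta$, we have

$$
\begin{aligned}
\dot T_1&=\delta\,[T_1-T_1^3-\alpha_1T_1(t-1)+\gamma T_2],\\
\dot T_2&=\delta\,[T_2-T_2^3-\alpha_2T_2(t-r)+\gamma T_1].
\end{aligned}\tag{3}
$$

The delays are now fixed, and $\mu=(\alpha_1,\alpha_2,\delta,\gamma)$ enters smoothly. For $\gamma=0$, the steady state $O=(0,\sqrt{1-\alpha_2})$ has the characteristic functions

$$
\Delta_1(z)=z-\delta(1-\alpha_1e^{-z}),\qquad \Delta_2(z)=z-\delta(3\alpha_2-2-\alpha_2e^{-rz}).
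$$

Let $\mu_*=(1,\alpha_*,1,0)$. There $\Delta_1$ has a double root at 0. Its other roots satisfy $\int_0^1e^{-zs}ds=1$, so they have negative real parts. If $r=1$, then $\Delta_2=\Delta_1$. If $r>1$, the second region is on its neutral stability curve [1,7,14], so $\Delta_2$ has simple roots $\pm i\theta/r$ and all its other roots have negative real parts.

For $\mu$ near $\mu_*$, the two critical roots of $\Delta_2$ are the zeros of a polynomial $z^2+2\rho z+m$ with analytic coefficients. At $\mu_*$ we have $\rho=0$ and

$$
\partial\rho/\partial\alpha_2<0.\tag{4}
$$

To see this for $r>1$, put $k=\theta/\sin\theta$. Then $dz/d\alpha_2=(3-e^{-i\theta})/(1-ke^{-i\theta})$, whose real part has the sign of $3(1-k\cos\theta)+(k-\cos\theta)>0$. For $r=1$, comparing Taylor coefficients gives, to first order,

$$
m=4(1-\alpha_2),\qquad \rho=\tfrac53(1-\alpha_2)-(\delta-1).\tag{5}
$$

We use the centre manifold and invariant foliation theorems [15,16] in the following form. Cut off the terms of (3) other than its linearisation at $\mu_*$, oddly and separately in each variable, outside a small fixed neighbourhood of the steady state at $\mu_*$. For $\mu$ near $\mu_*$, the resulting semiflow $\mathcal S_t$ has an invariant four-dimensional manifold $M$. It is a graph over the centre eigenspace, of class $C^{10}$ jointly with $\mu$. There is also a continuous retraction $\Pi$ onto $M$ with

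$$
\|\mathcal S_t\phi-\mathcal S_t\Pi\phi\|\le Ce^{-\beta t}\|\phi-\Pi\phi\|,\qquad t\ge0,\tag{6}
$$

where $\beta>0$ does not depend on $\mu$.

For $\gamma=0$, the flow on $M$ is the product of two planar flows. All orbits used below stay where the cut-off is inactive. By (6), a periodic orbit there that is asymptotically stable within $M$ is an attractor of (3).

### B. A loop to a saddle-focus

The first lemma is the usual Takens–Bogdanov calculation (compare [6,7]).

**Lemma 1.** *Let $\gamma=0$ and $\alpha_1=1-\varepsilon^2/2$, with $\varepsilon>0$ small. For some $\delta=\delta_h=1+O(\varepsilon^2)$, the first equation of (3) has a solution $h=O(\varepsilon)$ homoclinic to 0. The loop splits with nonzero speed as $\delta$ varies. The critical roots of $\Delta_1$ are $\lambda_u$ and $-\lambda_s$, where $\lambda_u,\lambda_s=\varepsilon+O(\varepsilon^2)$.*

*Proof.* Put $\alpha_1\delta=1+\varepsilon^2p/2$. The equation for $x=T_1$ is $\dot x=x-x(t-1)+N$, where

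$$
2N=\delta\varepsilon^2x+\varepsilon^2p\,(x-x(t-1))-2\delta x^3 .
$$

The quantity $q=2\int_{t-1}^t(s-t+1)x(s)\,ds$ satisfies $\ddot q=2N$, and $y=(q,\dot q)$ are spectral coordinates on the centre eigenspace. That eigenspace consists of the affine histories. On the centre manifold we therefore have

$$
x=q+\dot q/3,\qquad x-x(t-1)=\dot q,
$$

up to smooth odd remainders of size $O(\varepsilon^2|y|+|y|^3)$. Substituting $q=\varepsilon X(\varepsilon t)/\sqrt2$ gives

$$
X''=X-X^3+\varepsilon\big(p+\tfrac13-X^2\big)X'+O(\varepsilon^2),
$$

with a remainder that is smooth in $(X,X',p,\varepsilon)$. The Melnikov integral along $X=\sqrt2\,\mathrm{sech}$ is

$$
\int\big(p+\tfrac13-X^2\big)X'^2=\tfrac43\big(p-\tfrac7{15}\big).
$$

Its zero is simple, so the implicit function theorem gives the loop and its transversal splitting. The eigenvalues follow by linearising at $X=0$. ∎

Fix a small $\varepsilon$ and set $\delta=\delta_h$. By (4) and (5), there is an interval of values $\alpha_2<\alpha_*$, at distance of order $\varepsilon$ from $\alpha_*$, on which the critical roots of $\Delta_2$ are $\lambda=-\rho+i\omega$ and $\bar\lambda$, with

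$$
\omega>0,\qquad \rho<\lambda_s,\qquad 0.85<\nu:=\rho/\lambda_u<0.95,\qquad d\nu/d\alpha_2\ne0.\tag{7}
$$

Consider the operator

$$
\mathcal LY=\dot Y-\delta[(1-3h^2)Y-\alpha_1Y(t-1)].
$$

Its limits at $t=\pm\infty$ are equal and hyperbolic, so it is Fredholm of index zero [17]. Since $\mathcal L\dot h=0$, the adjoint equation has a bounded solution $\psi\ne0$. The functions $h,\dot h,\psi$ decay at both ends at every exponential rate below $\lambda_0=\min(\lambda_u,\lambda_s)$.

The transforms $\int he^{-zt}dt$ and $\int\psi e^{zt}dt$ are thus analytic and not identically zero for $|\mathrm{Re}\,z|<\lambda_0$. Their zeros are isolated, and $\lambda$ moves injectively with $\alpha_2$. We can therefore fix $\alpha_2=\alpha_2^0$ satisfying (7) and

$$
\int_{\mathbb R}h\,e^{-\lambda t}dt\ne0,\qquad \int_{\mathbb R}\psi\,e^{\lambda t}dt\ne0.\tag{8}
$$

For $\gamma=0$, the solution $(h,\sqrt{1-\alpha_2})$ is a loop to $O$ in $M$, and the eigenvalues at $O$ are $\lambda_u,\lambda,\bar\lambda,-\lambda_s$. The second planar factor is attracting, so the splitting of this loop is that of Lemma 1. The implicit function theorem gives a smooth function $\delta(\alpha_2,\gamma)$ near $(\alpha_2^0,0)$ along which the loop persists. We keep the same names for the continued steady state and eigenvalues. Since $\delta(\alpha_2,0)=\delta_h$, conditions (7) persist too.

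At $\gamma=0$ the loop is degenerate, because it does not excite the spiralling directions. We now show that coupling removes the degeneracy. Fix $b\in(\rho,\lambda_0)$. Among the solutions of the variational equation on $M$ along the loop, define three subspaces:

- $\mathcal E^s$, those bounded as $t\to+\infty$ (dimension 3);
- $\mathcal E^{ss}$, those that are $O(e^{-bt})$ as $t\to+\infty$ (dimension 1);
- $\mathcal E^{eu}$, those that are $O(e^{b|t|})$ as $t\to-\infty$ (dimension 3).

**Lemma 2.** *For $\alpha_2=\alpha_2^0$ and all small $\gamma>0$, the velocity $\dot T$ of the loop is not in $\mathcal E^{ss}$, and $\mathcal E^{eu}\ne\mathcal E^s$.*

*Proof.* The coefficients of the variational equation are $C^1$ in $\gamma$, uniformly in $t$, and the rates $0$ and $-b$ lie in spectral gaps. By smooth dependence of exponential dichotomies, each subspace has a basis that is $C^1$ in $\gamma$ in the corresponding weighted norm on its half-line.

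Suppose that a $C^1$ family of variational solutions $v_\gamma$ belongs to one of these subspaces along a sequence $\gamma\to0$. Taking difference quotients of its coordinates in this basis shows that $Y=\partial_\gamma v_\gamma|_{\gamma=0}$ obeys the same growth bound. We regard $v_\gamma$ as a solution of the linearisation of (3).

If the first claim fails along a sequence $\gamma\to0$, take $v_\gamma=\dot T$, so that $v_0=(\dot h,0)$. Differentiating the second linearised equation in $\gamma$ gives

$$
\dot Y_2-\delta[(3\alpha_2-2)Y_2-\alpha_2Y_2(t-r)]=\delta\dot h .
$$

Here $Y_2$ is bounded for $t\le0$ and is $O(e^{-bt})$ for $t\ge0$. Multiply by $e^{-\lambda t}$ and integrate over $\mathbb R$. The left side vanishes because $\Delta_2(\lambda)=0$. The right side is $\delta\lambda\int he^{-\lambda t}dt$, which contradicts (8).

If the second claim fails along a sequence, take a $C^1$ family $v_\gamma$ in the complexification of $\mathcal E^{eu}$ with $v_0=(0,e^{\lambda t})$. Differentiating the first linearised equation gives $\mathcal LY_1=\delta e^{\lambda t}$. Here $Y_1$ is $O(e^{b|t|})$ for $t\le0$ and bounded for $t\ge0$. Multiplying by $\psi$ and integrating by parts gives $\int\psi e^{\lambda t}dt=0$, which again contradicts (8). ∎

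Fix such a $\gamma$. Let $I$ be a short closed arc of the curve $\delta=\delta(\alpha_2,\gamma)$ around $\alpha_2^0$, on which (7) and the conclusions of Lemma 2 hold. From now on constants may depend on $\varepsilon$ and $\gamma$, but they are uniform on $I$.

### C. The return map

Straighten the local stable and unstable manifolds of $O$ in $M$, and multiply the vector field by a positive function. In coordinates $u\in\mathbb R$, $s\in\mathbb C\times\mathbb R$, we obtain

$$
\dot u=u,\qquad \dot s=As+R(u,s),\qquad A=\mathrm{diag}(-\nu+i\Omega,\,-\sigma).
$$

Here $\Omega=\omega/\lambda_u$, $\sigma=\lambda_s/\lambda_u>\nu$, $R(u,0)=0$ and $D_sR(0,0)=0$. After a dilation, the chart contains $|u|,|s|\le2$, and $|R|\le\nu|s|/2$ there. The loop leaves along $u>0$.

Take a small section $\Sigma=\{(u,s(w))\}$ across the incoming part of the loop, with $w$ in a disc of $\mathbb R^2$ and $|s(w)|<1$. The loop meets it at $u=0$, $w=0$.

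**Lemma 3.** *For large $\tau$ and $|s|\le1$, the orbit of $(e^{-\tau},s)$ follows the loop and reaches $\Sigma$ at*

$$
(u',w')=e^{-\nu\tau}\big(U(\tau,s),W(\tau,s)\big).
$$

*The functions $U,W$ and their derivatives up to order three are bounded, and continuous in the parameter. Uniformly as $\tau\to\infty$, and also after one or two differentiations in $\tau$,*

$$
U(\tau,s)=\mathrm{Re}\big(Q\,\zeta(s)e^{i\Omega\tau}\big)+o(1).\tag{9}
$$

*Here $Q\ne0$ and $\zeta$ are continuous, $\zeta(s(0))\ne0$, and $\zeta(s)=0$ only if the orbit of $(0,s)$ is $O(e^{-\sigma t})$.*

*Proof.* On $0\le t\le\tau$ we have $u=e^{t-\tau}$ and $|s(t)|\le e^{-\nu t/2}$. Since $|D_sR|\le C(|u|+|s|)$, and the integral of this bound is bounded independently of $\tau$, Gronwall's inequality improves the estimate to $|s(t)|\le Ce^{-\nu t}$.

Each derivative of $s(t)$ of order at most three in $\tau$ and the initial point solves a linear equation with matrix $A+D_sR$. Because $R(u,0)=0$, induction on the order bounds its forcing term by $Ce^{-\nu t}(e^{t-\tau}+e^{-\nu t})$. These derivatives are therefore $O(e^{-\nu t})$ as well. Using the equation for the time derivatives, we find that the exit point $S=s(\tau)$ is $O(e^{-\nu\tau})$ together with three derivatives.

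We next identify the leading term of $S$. On the stable manifold, $s$ solves a linear equation whose matrix is an integrable perturbation of $A$. Levinson's theorem [18] gives

$$
e^{\nu t}s(t)=(e^{i\Omega t}\zeta,0)+o(1),
$$

and $s(t)=O(e^{-\sigma t})$ if $\zeta=0$. The convergence is uniform, so $\zeta$ is a continuous function of the initial point and the parameter.

Similarly, for each $\xi\in\mathbb C$, the equation $\dot s=(A+D_sR(e^t,0))s$ has a unique solution with $e^{\nu t}s(t)=(e^{i\Omega t}\xi,0)+o(1)$ as $t\to-\infty$. Denote its value at $t=0$ by $\Psi\xi$. The map $\Psi$ is real-linear and injective.

Now split $[0,\tau]$ at $\ell$ and $\tau-\ell$, with $\ell$ fixed.

- On the first part, the orbit converges as $\tau\to\infty$ to the orbit in the stable manifold.
- On the middle part, $e^{\nu t}s$ follows the linear flow of $A+\nu$, with total error $O(e^{-\nu\ell})$.
- On the last part, $e^{\nu t}s$ follows the linearisation along the unstable manifold, with an error that tends to zero as $\tau\to\infty$.

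The forward propagators for $e^{\nu t}s$ are uniformly bounded. Letting $\tau\to\infty$ and then $\ell\to\infty$ gives

$$
e^{\nu\tau}S=\Psi(e^{i\Omega\tau}\zeta)+o(1).
$$

Let $G=(G_u,G_w)$ be the smooth map along the loop from $\{u=1\}$ to $\Sigma$, so that $G(0)=0$ and $(u',w')=G(S)$. This gives the bounds on $U$ and $W$. It also gives (9), with $Q$ defined by $DG_u(0)\Psi\xi=\mathrm{Re}(Q\xi)$. The error in (9) tends to zero and has a bounded third $\tau$-derivative. By interpolation, its first two $\tau$-derivatives tend to zero.

The first claim of Lemma 2 gives $\zeta(s(0))\ne0$. At the exit point, modulo the flow direction, $\mathcal E^{eu}$ is the range of $\Psi$ and $\mathcal E^s$ is the kernel of $DG_u(0)$. The second claim of Lemma 2 therefore gives $Q\ne0$. ∎

Let $F$ be the return map of $\Sigma$. Where $u>0$ we use the coordinate $\tau=-\ln u$. After shrinking $\Sigma$, we have on it

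$$
U=a(w)\cos\Theta+o(1),\qquad \Theta=\Omega\tau+\varphi(w),
$$

with $a\ge2c_0>0$, and with $\varphi$ bounded and continuous in $w$ and the parameter. For a large enough $\tau_0$ this implies:

**(S)** On any path in $\{\tau\ge\tau_0\}$ along which $\Theta$ varies by at least $2\pi$, the function $U$ takes a value $\ge c_0$ and a value $\le-c_0$. The parameter may vary along the path.

### D. Proof of Theorem 2(a)

By (9), for large $n$ the function $e^{-\nu\tau}U$, taken at $w=0$, has a nondegenerate maximum $\tau_n$ with

$$
\Omega\tau_n+\varphi(0)=2\pi n-\arctan(\nu/\Omega)+o(1).
$$

It depends continuously on the parameter, and $U$ is bounded below by a positive constant near $(\tau_n,0)$. For a constant $\kappa\in(0,1)$ to be chosen, put

$$
L=e^{(1-\nu^2)\tau_n},\qquad B_n=\{|\tau-\tau_n|\le\kappa/L,\ |w|\le\kappa^2/L^2\}.
$$

Thus $B_n$ is the ball of radius $\kappa/L$ about $(\tau_n,0)$ for the norm $\max(|d\tau|,L|dw|/\kappa)$. Since $\nu^2>2/3$,

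$$
e^{-\nu^2\tau_n}=o(L^{-2}).\tag{10}
$$

One and two primes will denote images under $F$ and $F^2$. We claim that, for large $n$, the map $F^2$ is a contraction of $B_n$ into its interior whenever

$$
\big|e^{\tau_n}u''(\tau_n,0)-1\big|<\kappa/(4L).\tag{11}
$$

On $B_n$, the function $\tau'=\nu\tau-\ln U$ has bounded first and second derivatives, and $\partial_\tau\tau'$ vanishes at the centre. For a tangent vector of norm one, it follows that $|d\tau'|\le C\kappa/L$. Also $|dw'|\le Ce^{-\nu\tau_n}\le\kappa/L$ for large $n$.

Since $\tau'=\nu\tau_n+O(1)$, the derivative of $(u'',w'')$ with respect to $(\tau',w')$ is $O(e^{-\nu^2\tau_n})=O(Le^{-\tau_n})$. Hence

$$
|du''|,\ |dw''|\le C_1\kappa e^{-\tau_n},
$$

with $C_1\ge1$ independent of $n$ and $\kappa$. Choose $\kappa=1/(4C_1)$.

Condition (11) now gives $|e^{\tau_n}u''-1|\le\kappa/(2L)$ throughout $B_n$. Therefore $|\tau''-\tau_n|<\kappa/L$ and $|d\tau''|\le\frac12$. For large $n$, (10) gives $|w''|\le Ce^{-\nu^2\tau_n}<\kappa^2/L^2$, and we also have $L|dw''|/\kappa\le\frac12$. This proves the claim.

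So (11) yields a hyperbolic attracting periodic orbit $P_n$ whose basin contains $B_n$. It crosses $\Sigma$ at $\tau=\tau_n+o(1)$ and at $\tau=\nu\tau_n+O(1)$. Different large values of $n$ thus give different orbits.

It remains to satisfy (11). At the point $F(\tau_n,0)$ the phase is $\Theta=2\pi n\nu+O(1)$. On any subarc of $I$, the index $\nu$ is nonconstant by (7), so this phase varies by more than $2\pi$ once $n$ is large. By (S), the continuous function $e^{\tau_n}u''(\tau_n,0)$ takes on the subarc both a negative value and a positive value of order $L$. It therefore takes the value 1.

Consequently, for each $N$, the set of parameters at which (11) holds for some $n\ge N$ is open and dense in $I$. By Baire's theorem, the intersection $I_\infty$ of these sets is residual and dense. ∎

### E. Proof of Theorem 2(b)

A *path of height $\eta$* is a path in $\Sigma$ that starts on $u=0$, ends on $u=\eta$, and otherwise lies in $0<u\le\eta$. Choose $\ell_0$ so that $\Theta$ varies by at least $2\pi$ whenever $\tau$ varies by $\ell_0$. Then (S) gives:

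**(P)** Let $\tau_a\ge\tau_0$. Every path of height at least $e^{-\tau_a}$ has a subpath in the window $\tau_a\le\tau\le\tau_a+\ell_0$ whose image under $F$ contains paths of all positive heights up to $c_0e^{-\nu(\tau_a+\ell_0)}$.

In the time of (3), a circuit starting at $(\tau,w)$ lasts $\tau/\lambda_u+O(1)$. Take two windows a fixed large distance apart, so that their circuit times lie in disjoint intervals. Since $\nu<1$, we can place them at such large $\tau$ that the image of any path crossing either window crosses both. Any sequence of windows then determines nested compact subpaths. A point in their intersection realises that sequence. ∎

## IV. Basins of attraction of the coexisting oscillations

Basins were drawn in [4] in the plane of initial anomalies $(T_1,T_2)$. We identify this plane with the set $\mathcal P$ of constant histories.

**Theorem 3.** *Let $\gamma$ be small enough, and let the parameters lie in $I_\infty$. There are infinitely many stable periodic orbits $P_n$ and a $C^1$ arc $\mathcal C\subset\mathcal P$ with the following property. Every line segment $J\subset\mathcal P$ that crosses $\mathcal C$ transversally contains a Cantor set, each point of which is a boundary point, within $J$, of the basin of every one of these orbits.*

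*Proof.* We use the orbits $P_n$ for all sufficiently large $n$ satisfying (11).

*Step 1: every path of positive height meets every one of these basins.* Enlarge $\tau_0$ so that $c_0e^{-\nu(\tau+\ell_0)}\ge2e^{-\tau}$ for $\tau\ge\tau_0$. By (P), heights can be doubled repeatedly. Some iterate of a subpath is therefore a path of height $e^{-\tau_0}$.

Apply (P) to this path with $\tau_a=\nu\tau_n$. For all $n$ beyond a bound independent of the path, some point of that window is mapped to $u=e^{-\tau_n}$. Its image has $|w|\le Ce^{-\nu^2\tau_n}$, so it lies in $B_n$ by (10).

*Step 2: the arc $\mathcal C$.* The characteristic matrix $\Delta(z)$ of (3) at $O$ is symmetric, and $\Delta(0)$ is invertible. The solution of the linearised equation with constant history $v$ has Laplace transform

$$
z^{-1}\big(v-\Delta(z)^{-1}\Delta(0)v\big).
$$

So if $z$ is a simple root with null vector $e_z$, this solution contains the mode $e^{zt}$ exactly when $e_z^{\mathsf T}\Delta(0)v\ne0$. For small $\gamma$, the vectors $e_{\lambda_u}$ and $e_\lambda$ are close to $(1,0)$ and $(0,1)$. Exactly one line of real vectors $v$ therefore lacks the unstable mode, and its nonzero vectors contain the mode $e^{\lambda t}$.

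It follows that $\mathcal P$ meets the local stable manifold of $O$ transversally in a $C^1$ curve. This curve is not tangent at $O$ to the strong stable manifold, which consists of the solutions decaying as $O(e^{-bt})$. Take for $\mathcal C$ a piece of the curve that is close to $O$ and does not contain it.

Solutions starting on $\mathcal C$ tend to $O$, but not as $O(e^{-bt})$. Since $b=O(\varepsilon)<\beta$, estimate (6) shows that the same holds for their projections to $M$. Thus $\Pi p=(0,s)$ with $\zeta(s)\ne0$ for every $p\in\mathcal C$.

*Step 3: the Cantor set.* Call $p\in J$ *marked* if, for some $t\ge0$:

- the orbit of $\Pi p$ stays near the loop and arrives at $\mathcal S_t\Pi p=(0,s)$, with $|s|<1$ and $\zeta(s)\ne0$;
- $p$ is a limit of points of $J$ at which $u\circ\mathcal S_t\circ\Pi>0$.

The point where $J$ crosses $\mathcal C$ is marked, with $t=0$. Indeed, $J$ is transversal to the stable manifold there. Solutions starting on one side therefore leave $O$ along the branch $u>0$, and by (6) so do their projections.

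Let $p$ be marked. Every neighbourhood of $p$ in $J$ contains an open interval on which $u>0$, with $u\to0$ at one end and with $\zeta$ close to a nonzero constant. By (9), the arrival points of this interval on $\Sigma$ take both signs of $u$. So a subinterval not containing $p$ is mapped to a path of positive height.

By Step 1 and (6), this subinterval meets the basin of every $P_n$. Its endpoint on $u=0$ is again marked, because $\zeta\ne0$ on $\Sigma$.

The closure $K$ of the marked points is therefore nonempty, compact and perfect, and it lies in the closure of each basin in $J$. The basins are open and disjoint, so $K$ meets none of them. Hence $K$ lies in the boundary of each and contains no interval. It is a Cantor set. ∎

A common boundary point of three or more basins is called a Wada point [19]. The points of $K$ are Wada points for infinitely many basins simultaneously.

## V. Robustness of the coexistence

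The arcs $I$ require a tuned delay. Any finite number of attractors, however, survives small changes of the parameters.

**Corollary.** *For every ratio $r\ge1$ and every integer $N$, each neighbourhood of $\mu_*$ contains a nonempty open set of parameters $(\alpha_1,\alpha_2,\delta,\gamma)$, with $0<\alpha_i<1$ and $\gamma>0$, on which (1) has at least $N$ stable periodic orbits.*

*Proof.* Choose a point of $I_\infty$ in the neighbourhood, and $N$ of the orbits $P_n$. They are hyperbolic attracting cycles of the vector field on $M$, which depends smoothly on $\mu$. They therefore persist for nearby $\mu$, and by (6) they remain attractors of the delay system. ∎

## VI. Discussions

The products $\alpha_i\delta_i$ determine whether the coupled model must be simple. Up to the value 1 it has a Lyapunov functional and at most four attractors. Arbitrarily close above this value, even with equal delays, it can have infinitely many. Neither noise nor seasonal forcing is needed. The irregular oscillations of Theorem 2(b) come from the coupling, since each region alone obeys a Poincaré–Bendixson theorem.

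The mechanism has a direct interpretation. One region produces isolated warm pulses, and the other responds with a damped oscillation. The phase of that response when it acts back on the first region sets the waiting time until the next pulse.

Theorem 3 limits forecasting criteria based on intervals of initial anomalies. At the parameters constructed here, no finite list of intervals along $J$ determines which attractor is reached. The result holds for every ratio of wave transit times, including the value $439/237$ estimated in [4] for the Niño 3 and Niño 4 regions.

Theorems 2 and 3 are perturbative. They require $\alpha_1$ near 1 and weak coupling, with no explicit bounds, so they do not decide the number of attractors at the long delays simulated in [4]. The trapping regions $B_n$ also shrink exponentially with $n$, so we expect only a few of these attractors to be visible in simulations or under noise.
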